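\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Torsion over the Maximal Abelian Extension]{A Short Proof of the
Classification of Torsion over the Maximal Abelian Extension of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chou determined the groups that occur as $T=E(\Q^{ab})_{\tors}$ for an elliptic
curve $E/\Q$. We deduce his theorem from the classification of rational
isogenies by a short argument, which uses no computer and no classification of
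Galois images. Complex conjugation is an endomorphism of the Galois module $T$,
and this forces the order of $2T$ to be the degree of a rational cyclic isogeny.
\end{abstract}

\maketitle

\section{Introduction and Notation}

An elliptic curve over a number field $K$ has only finitely many $K$-rational
torsion points, by the Mordell--Weil theorem. Mazur \cite{mazur} listed the
groups they can form when $K=\Q$, and Merel \cite{merel} bounded their number in
terms of $[K:\Q]$.

For curves defined over $\Q$, complete lists are also known over some fields of
infinite degree. Fujita \cite{fujita} treated the compositum of the quadratic
fields, and Daniels, Lozano-Robledo, Najman and Sutherland \cite{dlns} treated
that of the cubic fields. Over the maximal abelian extension $\Q^{ab}$,
finiteness is due to Ribet \cite{ribet}, and the list was found by Chou.

\begin{theorem}[Chou \cite{chou}]\label{main}
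As $E$ ranges over the elliptic curves over $\Q$, the groups
$E(\Q^{ab})_{\tors}$ are, up to isomorphism, exactly the following:
\[
\begin{array}{ll}
\Z/n\Z, & n=1,3,5,\dots,21,25,27,37,43,67,163,\\
\Z/2\Z\times\Z/2n\Z, & 1\le n\le 9,\\
\Z/3\Z\times\Z/3n\Z, & n=1,3,\\
\Z/4\Z\times\Z/4n\Z, & 1\le n\le 4,\\
\Z/n\Z\times\Z/n\Z, & n=5,6,8.
\end{array}
\]
\end{theorem}

The only earlier proof we know is Chou's. Besides the classification of rational
isogenies and Ribet's theorem, it uses the classification of abelian division
fields by Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{gl}, a computation with
every $2$-adic image in the database of Rouse and Zureick-Brown \cite{rzb}, a
machine search through subgroups of $\GL_2(\Z/25\Z)$, and a separate analysis of
curves with complex multiplication. The groups that survive are then excluded
one at a time, using among other things the rational points of eight curves, two
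of them of genus $3$.

We give a proof that can be checked by hand. Apart from textbook material, it
quotes only the classification of rational isogenies and the classical formulas
for $j$ on the curves $X_0(N)$ of genus $0$. Put $T=E(\Q^{ab})_{\tors}$. The
upper bound consists of two statements.
\begin{enumerate}
\item The order of $2T$ is the degree of a rational cyclic isogeny.
\item If $T$ contains $E[2]$ but not $E[4]$, then $\#2T\le 9$.
\end{enumerate}
The first is linear algebra with complex conjugation. The second reduces, by one
commutator calculation, to a statement about discriminants, which we settle with
a descent that needs only signs. All the groups are then realized by a single
construction. The bound on abelian division fields from \cite{gl}, formerly an
input, can now be read off from the list.

\begin{corollary}
For every $E/\Q$ we have $\#T\le163$, and $\Q(E[n])/\Q$ can be abelian only if
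$n\le6$ or $n=8$.
\end{corollary}

Several ingredients have precedents. Complex conjugation is used in
\cite[\S3]{gl}, within a case analysis of the subgroups of $\GL_2(\Z/p\Z)$, to
diagonalize abelian images for odd $p$. Its action on real lattices is applied
to CM torsion in \cite{bcs}. Lemma \ref{glue} is a standard device, used for
instance in \cite{gl} and \cite{chou}. Lemma \ref{halve} extends Chou's
criterion for a point of order $4$ \cite[\S3]{chou}. The idea of excluding
groups through square conditions on $X_0(N)$ is taken from \cite{chou}, where
our curves $y^2=f_N(t)$ appear for $N=10,12,13$. The first assertion of
Proposition \ref{disc} is contained in a theorem of Gonz\'alez-Jim\'enez
\cite[Theorem 1]{gj}. We prove all of these statements in the form we need.

Section \ref{sec:isog} recalls the facts on isogenies, and Section
\ref{sec:even} treats points of even order. Statements (1) and (2) are proved in
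Sections \ref{sec:bound} and \ref{sec:elim}. Section \ref{sec:ex} shows that
every group on the list occurs.

Throughout, $\overline\Q\subset\mathbb C$ and $G=\Gal(\overline\Q/\Q)$, and
$c\in G$ is complex conjugation. A \emph{rational subgroup} of $E$ is a finite
$G$-stable subgroup of $E(\overline\Q)$. It lies in $T$ if and only if the
elements of $G$ commute on it; in particular, cyclic rational subgroups lie in
$T$. An \emph{$N$-isogeny} is an isogeny over $\Q$ whose kernel is cyclic of
order $N$. We write $\Delta_E$ for the discriminant of a Weierstrass equation of
$E$ over $\Q$, and $x\sim y$ when $x,y\in\Q^\times$ and $x/y$ is a square.

\section{Isogenies}\label{sec:isog}

The following theorem is our one deep input. See \cite[\S9, Tables 3 and 4]{lr}
for a summary, and \cite[Appendix]{gj} for the $j$-invariants arranged in
isogenous pairs.

\begin{theorem}[Mazur \cite{mazur}, Kenku \cite{kenku}, and others]\label{MK}
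The set of $N$ for which an $N$-isogeny exists is $\N=\N_0\cup\N_1$, where
\[
\N_0=\{1,\dots,10,12,13,16,18,25\},\quad
\N_1=\{11,14,15,17,19,21,27,37,43,67,163\}.
\]
For $N\in\N_0$ we have $X_0(N)\cong\mathbb P^1$ over $\Q$. For odd $N\in\N_1$,
a curve with an $N$-isogeny has $j<0$, $j=3^35^3/2$ or $j=5\cdot211^3/2^{15}$.
A $14$-isogeny joins a curve with $j=-15^3$ and a curve with $j=255^3$.
\end{theorem}

Note that $\N$ is closed under taking divisors and that its largest even element
is $18$. Since $j-1728=c_6^2/\Delta_E$, the last two assertions show that
$\Delta_E<0$ when $E$ has an $N$-isogeny with $N\in\N_1$ odd, and that the two
ends of a $14$-isogeny have discriminants of opposite signs.

\begin{lemma}\label{glue}
Let $A,B$ be cyclic rational subgroups of $E$, of orders $a,b$, with
$A\cap B=0$. Then there is an $ab$-isogeny $E/A\to E/B$. Every $ab$-isogeny
arises in this way, and the modular curve classifying such triples $(E,A,B)$ is
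isomorphic over $\Q$ to $X_0(ab)$.
\end{lemma}

\begin{proof}
Let $\phi\colon E\to E/A$ be the quotient map, and compose its dual $\hat\phi$
with $E\to E/B$. The composite has degree $ab$. If its kernel is not cyclic, it
contains $(E/A)[p]$ for some prime $p$. As $\hat\phi$ has cyclic kernel,
$W=\hat\phi((E/A)[p])$ is then a nonzero subgroup of $B$. If $p\nmid a$ then
$W=E[p]$, and if $p\mid a$ then $W\subseteq A$, because $\phi\hat\phi=[a]$. Both
are impossible.

The inverse construction sends a curve $E_1$ with a cyclic subgroup $K$ of order
$ab$ to the triple $(E_1/K[a],\,E_1[a]/K[a],\,K/K[a])$. Both constructions work
over any field of characteristic $0$, which gives the last assertion.
\end{proof}

\section{Points of Even Order}\label{sec:even}

The group $G$ permutes the three points of order $2$, and it acts on
$\sqrt{\Delta_E}$ by the sign of this permutation. Hence
$\Q(E[2])=\Q(P,\sqrt{\Delta_E})$ for any point $P$ of order $2$.

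\begin{lemma}\label{two}
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}
\item[(a)] Either $T[2]=0$ or $T[2]=E[2]$.
\item[(b)] If $E[2]\subseteq T$ and $E(\Q)[2]=0$, then $\Delta_E\sim1$.
\item[(c)] If there is an isogeny $E\to E'$ over $\Q$ of odd degree, then
$\Delta_E\sim\Delta_{E'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\sqrt{\Delta_E}\in\Q^{ab}$. In (b), the image of $G$ in
$S_3$ is transitive and abelian, so it is $A_3$. In (c), the $G$-modules $E[2]$
and $E'[2]$ are isomorphic.
\end{proof}

For a subgroup $C$ of $E$, write $\frac12C=\{P\in E(\overline\Q):2P\in C\}$.

\begin{lemma}\label{halve}
Let $C$ be a cyclic rational subgroup of $E$ of even order, and let $E'=E/C$.
Then $\frac12C\subseteq T$ if and only if one of $\Delta_E$, $\Delta_{E'}$,
$\Delta_E\Delta_{E'}$ is a square.
\end{lemma}

\begin{proof}
Let $n=\#C$. Choose $P$ such that $2P$ generates $C$, and choose
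$Q\in E[2]\setminus C$. Then $P$ has order $2n$, and
\[
\tfrac12C=\langle P\rangle\oplus\langle Q\rangle,\qquad
E[2]=\langle nP,Q\rangle,\qquad E'[2]=(\tfrac12C)/C.
\]
For $\sigma\in G$ we can write
\[
\sigma Q=Q+\chi(\sigma)\,nP,\qquad \sigma P=u_\sigma P+\chi'(\sigma)\,Q
\]
with $\chi(\sigma),\chi'(\sigma)\in\Z/2\Z$. Here $u_\sigma$ is odd, since
$\sigma(2P)$ generates $C$. Thus $\chi$ and $\chi'$ are the characters of $G$
that cut out $\Q(\sqrt{\Delta_E})$ and $\Q(\sqrt{\Delta_{E'}})$. For
$\sigma,\tau\in G$ we find $(\sigma\tau-\tau\sigma)Q=0$ and
\[
(\sigma\tau-\tau\sigma)P=
\bigl(\chi(\sigma)\chi'(\tau)-\chi(\tau)\chi'(\sigma)\bigr)\,nP .
\]
This vanishes for all $\sigma,\tau$ exactly when $\chi$ and $\chi'$ are linearly
dependent over $\Z/2\Z$, that is, when one of $\chi$, $\chi'$, $\chi+\chi'$ is
zero.
\end{proof}

\section{Bounding Torsion}\label{sec:bound}

\begin{proposition}\label{key}
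For every $E/\Q$, the group $T$ is finite and $\#2T\in\N$. The odd part of $T$
is a direct sum of two cyclic rational subgroups.
\end{proposition}

\begin{proof}
The period lattice of $E$ is stable under complex conjugation, so it is
rectangular or rhombic. We may therefore identify $E(\overline\Q)_{\tors}$ with
$(\Q/\Z)^2$ in such a way that
\[
c(x,y)=(x,-y)\qquad\text{or}\qquad c(x,y)=(y,x).
\]
Let $M=T[m]$ with $m$ even. On $M$ the operators $1\pm c$ commute with $G$, so
their kernels and images are rational subgroups. We claim that $\#2M\in\N$.

In the first case, let $A=(1+c)M$ and $B=(1-c)M$. These lie on the two
coordinate axes, so they are cyclic and meet trivially. By Lemma \ref{glue},
$\#A\cdot\#B\in\N$. Since $2M\subseteq A\oplus B$, the claim follows.

In the second case, let $A$ and $B$ be the kernels of $1-c$ and $1+c$ on $M$.
They lie in $\{(x,x)\}$ and $\{(x,-x)\}$, so they are cyclic. Since
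$M/A\cong(1-c)M\subseteq B$, the order of $M$ divides $\#A\cdot\#B$. The group
$D=A\cap B$ equals $M\cap\{0,(\frac12,\frac12)\}$, so $\#M[2]=(\#D)^2$ by Lemma
\ref{two}(a). Hence $\#2M=\#M/(\#D)^2$ divides $\#(A/D)\cdot\#(B/D)$. This
product lies in $\N$ by Lemma \ref{glue} applied to $E/D$, and the claim again
follows.

In particular $\#T[m]\le4\cdot163$ for all even $m$. So $T$ is finite and we may
take $M=T$. Finally, the odd part of $T$ is the direct sum of its two
eigenspaces for $c$. These are rational, and in either case each lies in a copy
of $\Q/\Z$ and is therefore cyclic.
\end{proof}

\begin{corollary}\label{easy}
If $T[2]=0$ or $E[4]\subseteq T$, then $T$ is on the list in Theorem \ref{main}.
\end{corollary}

\begin{proof}
Write $2T\cong\Z/a\Z\times\Z/b\Z$ with $a\mid b$, so that $ab\in\N$. If
$T[2]=0$, then $T=2T$ and $ab$ is odd, so either $a=1$ or $(a,b)$ is $(3,3)$,
$(3,9)$ or $(5,5)$. If $E[4]\subseteq T$, then $T\cong\Z/2a\Z\times\Z/2b\Z$ with
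$a$ even, so $(a,b)$ is $(2,2)$, $(2,4)$, $(2,6)$, $(2,8)$ or $(4,4)$.
\end{proof}

\section{Eliminating the Remaining Groups}\label{sec:elim}

By Lemma \ref{two}(a), we are left with the case where $T$ contains $E[2]$ but
not $E[4]$. It is governed by the six cubics $f_N$ of Table \ref{tab:f}. The
last three columns of the table are explained in the proof of Lemma
\ref{descent}.

\begin{table}[ht]
\caption{The cubics $f_N$ and their descents}\label{tab:f}
\[
\begin{array}{|c|c||c|c|l|}\hline
N & f_N(t) & [u,v] & [u',v'] & \text{values to test}\\ \hline
5 & t(t^2+22t+125) & [22,125] & [-11,-1] & 148,\ 1300\\
13 & t(t^2+6t+13) & [6,13] & [-3,-1] & 20\\
10 & t(t+4)(t+5) & [-6,5] & [3,1] & 30,\ 84,\ 288\\ \hline
12 & t(t+3)(t+4) & [-2,-3] & [1,1] & 20,\ 60,\ 126\\
16 & t(t+2)(t+4) & [0,-4] & [0,1] & 15,\ 48\\
6 & t(t+8)(t+9) & [2,-3] & [-1,1] & 90,\ 220,\ 396,\ 624,\ 1260,\ 2176\\ \hline
\end{array}
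\]
\end{table}

\begin{lemma}\label{param}
Let $E\to E'$ be an $N$-isogeny. If $N=5$ or $13$, then $\Delta_E\sim f_N(t)$
for some $t\in\Q$. If $N=6$, $10$, $12$ or $16$, then
$\Delta_E\Delta_{E'}\sim f_N(t)$ for some $t\in\Q$.
\end{lemma}

\begin{proof}
We use the parametrizations of Klein, Gierster and Fricke, as tabulated by Maier
\cite[\S3]{maier}. The coordinate $t$ on $X_0(N)$ is defined over $\Q$ and has
its pole at the cusp $\tau=0$. Our isogeny gives a non-cuspidal point with
$t\in\Q$.

For $N=5$ we have $j=(t^2+10t+5)^3/t$, and for $N=13$ we have
$j=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t$. These give, respectively,
\begin{align*}
t^2(j-1728)&=f_5(t)\,(t^2+4t-1)^2,\\
t^2(j-1728)&=f_{13}(t)\,(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2.
\end{align*}
The right sides have no rational zero other than the cusp $t=0$. So
$\Delta_E\sim j-1728\sim f_N(t)$.

For the even values of $N$, the tables give $j(\tau)=F_1/D_1$ and
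$j(N\tau)=F_2/D_2$ in lowest terms, where $F_1,F_2\in\Z[t]$ are monic of the
same degree. We need only the denominators:
{\small
\[
\begin{array}{c|l|l}
N & D_1 & D_2\\ \hline
6 & t(t+8)^3(t+9)^2 & t^6(t+8)^2(t+9)^3\\
10 & t(t+4)^5(t+5)^2 & t^{10}(t+4)^2(t+5)^5\\
12 & t(t+2)^3(t+3)^4(t+4)^3(t+6) & t^{12}(t+2)(t+3)^3(t+4)^4(t+6)^3\\
16 & t(t+2)^4(t+4)(t^2+4t+8) & t^{16}(t+2)(t+4)^4(t^2+4t+8)
\end{array}
\]
}%
Choose equations over $\Q$ for which the isogeny pulls back the invariant
differential of $E'$ to that of $E$. The period lattices then have the form
$\lambda(\Z+\tau\Z)$ and $\frac{\lambda}{N}(\Z+N\tau\Z)$. Thus
$\Delta_{E'}/\Delta_E$ is the value of the function
$U=N^{12}\Delta(N\tau)/\Delta(\tau)$ on $X_0(N)$, where $\Delta$ is the modular
discriminant. Writing $j=E_4^3/\Delta$, with $E_4$ the Eisenstein series, we get
\[
U\,\frac{D_1}{D_2}=\frac{F_1}{F_2}
\left(\frac{N^4E_4(N\tau)}{E_4(\tau)}\right)^3 .
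\]
The left side has no pole away from the cusps. The right side has no pole at a
cusp, and it equals $1$ at the cusp $0$, where $t=\infty$ and
$\tau^4E_4(\tau)\to1$. Hence $U=D_2/D_1$, which is $f_N(t)$ times a square in
each of the four rows.
\end{proof}

\begin{lemma}\label{descent}
None of the six cubics $f_N$ takes a nonzero square value on $\Q$.
\end{lemma}

\begin{proof}
Write $[u,v]$ for the elliptic curve $y^2=x(x^2+ux+v)$. It is $2$-isogenous to
$[u',v']=[-u/2,(u^2-4v)/16]$; all four coefficients will be integers below. Let
$s$ be the number of classes in $\Q^\times/\Q^{\times2}$ represented by $1$, $v$
and the nonzero $x$-coordinates of rational points of $[u,v]$, and define $s'$
likewise for $[u',v']$. By descent via $2$-isogeny \cite[Chapter III]{st}, the
rank $r$ satisfies $2^{r+2}=ss'$, and every class counted by $s$ contains a
divisor of $v$. If $x^2+ux+v$ has no negative real root, this divisor is
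positive. The same holds for $s'$.

Each curve $y^2=f_N(t)$ is isogenous to the curve $[u,v]$ in its row of Table
\ref{tab:f}. For $N\ne6$ a translation of $t$ identifies the two. For $N=6$ a
translation gives $[-10,9]$, which is $2$-isogenous to $[5,4]$, a translate of
$[2,-3]$. In every row $|v|$ is a prime power and $v'=\pm1$. Taking signs into
account, we get $s\le2$, $s'\le2$ in the first three rows, and $s\le4$, $s'=1$
in the last three. So $r=0$.

Now suppose that $(t,y)$ is a rational point of $y^2=f_N(t)$ with $y\ne0$. It is
a torsion point. The largest real root of $f_N$ is $0$, and all its real roots
are rational, so after adding a rational $2$-torsion point we may assume that
$t>0$. Adding $(0,0)$ replaces $t$ by $w/t$, where $w=f_N'(0)$. Both numbers are
integers by the Nagell--Lutz theorem, so we may assume that $t\mid w$ and
$0<t\le\sqrt w$. The last column of Table \ref{tab:f} lists the resulting values
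of $f_N(t)$, and none is a square.
\end{proof}

\begin{proposition}\label{disc}
Let $E\to E'$ be an $N$-isogeny with $N\ge10$. Then neither $\Delta_E$ nor
$\Delta_{E'}$ is a square. If $N$ is even, $\Delta_E\Delta_{E'}$ is not a square
either.
\end{proposition}

\begin{proof}
By duality it suffices to prove the first assertion for $E$. Suppose that
$\Delta_E\sim1$. If $N$ is even, then $E$ has a rational point of order $2$, so
all three such points are rational. Applying Lemma \ref{glue} to the kernel and
to a subgroup of order $2$ outside it gives $2N\in\N$, which is false. If $N$ is
odd, then $N\notin\N_1$ because $\Delta_E>0$, so $N=13$ or $25$. Then $E$ has a
$13$-isogeny or a $5$-isogeny, contrary to Lemmas \ref{param} and \ref{descent}.

For $N=10,12,16$, the second assertion follows from the same two lemmas. An
$18$-isogeny is a $6$-isogeny followed by a $3$-isogeny, so by Lemma
\ref{two}(c) they also cover $N=18$. For $N=14$ we have
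$\Delta_E\Delta_{E'}<0$.
\end{proof}

\begin{proposition}\label{rest}
If $T$ contains $E[2]$ but not $E[4]$, then $\#2T\le9$, and $T$ is on the list
in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The $2$-primary part of $T$ is isomorphic to $\Z/2\Z\times\Z/2^k\Z$ for some
$k\ge1$. Its double is a cyclic rational subgroup $C$ with
$\frac12C\subseteq T$. By Proposition \ref{key}, $2T=A\oplus B\oplus C$ with
$A,B$ cyclic rational subgroups of odd order. Put $N=\#2T$. Lemma \ref{glue}
gives an $N$-isogeny
\[
E_1=E/A\longrightarrow E_2=E/(B\oplus C),
\]
and Lemma \ref{two}(c) gives $\Delta_{E_1}\sim\Delta_E$ and
$\Delta_{E_2}\sim\Delta_{E/C}$.

Suppose that $N\ge10$. If $N$ is even, then by Lemma \ref{halve} one of
$\Delta_{E_1}$, $\Delta_{E_2}$, $\Delta_{E_1}\Delta_{E_2}$ is a square. If $N$
is odd, then $E_1$ has no rational point of order $2$, since $2N\notin\N$.
Neither does $E$, as $E[2]\cong E_1[2]$, and so
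$\Delta_{E_1}\sim\Delta_E\sim1$ by Lemma \ref{two}(b). Both conclusions
contradict Proposition \ref{disc}.

Thus $T\cong\Z/2a\Z\times\Z/2b\Z$ with $a$ odd, $a\mid b$ and $ab\le9$. Either
$a=1$ and $b\le9$, or $a=b=3$.
\end{proof}

\section{Examples}\label{sec:ex}

Corollary \ref{easy} and Proposition \ref{rest} show that $T$ is always on the
list. For the converse, let $a\mid b$ with $ab\in\N$, and put
\[
\Gamma(a,b)=\Z/\gcd(2a,ab)\Z\ \times\ \Z/\gcd(2b,ab)\Z .
\]
As Table \ref{tab:ex} shows, these are precisely the groups in Theorem
\ref{main}. The next proposition therefore completes the proof.

\begin{table}[ht]
\caption{The groups $\Gamma(a,b)$}\label{tab:ex}
\[
\begin{array}{|l||l|}\hline
(a,b) & \Gamma(a,b)\\ \hline
(1,n),\ n\in\N\text{ odd} & \Z/n\Z\\
(1,2n),\ 1\le n\le9 & \Z/2\Z\times\Z/2n\Z\\
(3,3n),\ n=1,3 & \Z/3\Z\times\Z/3n\Z\\
(2,2n),\ 1\le n\le4 & \Z/4\Z\times\Z/4n\Z\\
(5,5),\ (3,6),\ (4,4) & (\Z/5\Z)^2,\ (\Z/6\Z)^2,\ (\Z/8\Z)^2\\ \hline
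\end{array}
\]
\end{table}

\begin{proposition}
If $a\mid b$ and $ab\in\N$, then $T\cong\Gamma(a,b)$ for some $E/\Q$.
\end{proposition}

\begin{proof}
Since $ab\in\N$, there are triples $(E,A,B)$ as in Lemma \ref{glue}. For any
such triple, $T$ contains a copy of $\Gamma(a,b)$. If $b$ is odd, take
$A\oplus B$. If $a$ is odd and $b$ is even, take $A+B+E[2]$, using Lemma
\ref{two}(a). If $a$ is even, then $E[2]\subseteq E(\Q)$, so $\Delta_E\sim1$,
and by Lemma \ref{halve} we may take $\frac12A+\frac12B$.

If $ab\in\N_1$, then $\#\Gamma(a,b)$ is $28$ or an odd element of $\N_1$. No
group on the list has order a proper multiple of one of these numbers, so
$T\cong\Gamma(a,b)$.

If $ab\in\N_0$, we choose the triple generically. Let $m$ be a common multiple
of the orders of the groups on the list, so that $T\subseteq E[m]$ for every
$E$. Let $\GL_2(\Z/m\Z)$ act on $V=(\frac1m\Z/\Z)^2$, and let $H$ be the
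subgroup preserving both $\langle(1/a,0)\rangle$ and $\langle(0,1/b)\rangle$. It
contains all diagonal matrices. The modular function field of level $m$ is
Galois over $\Q(j)$ with group $\GL_2(\Z/m\Z)/\{\pm1\}$
\cite[Theorem 6.6]{shimura}. The subfield fixed by $H$ is the function field of
the curve classifying our triples, which is $X_0(ab)\cong\mathbb P^1$ by Lemma
\ref{glue}. Hilbert's irreducibility theorem now gives a triple $(E,A,B)$ over
$\Q$, with $j\ne0,1728$, and an identification $E[m]=V$ under which $-1$ and the
image of $G$ generate $H$.

For this curve the elements of $H$ commute on $T$. Among them are
\[
\epsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\delta=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]
The operators $\epsilon\gamma-\gamma\epsilon$, $\delta\epsilon-\epsilon\delta$
and $\gamma\delta-\delta\gamma$ send $(x,y)$ to $(2by,0)$, $(0,2ax)$ and
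$(abx,-aby)$. So if $(x,y)\in T$, then $\gcd(2a,ab)$ kills $x$ and $\gcd(2b,ab)$
kills $y$. Hence $T$ embeds in $\Gamma(a,b)$, and the two groups are isomorphic.
\end{proof}

\end{document}
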